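\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bb{\mathbf{b}}
\newcommand\bs{\mathbf{s}}
\newcommand\be{\mathbf{e}}
\newcommand\bom{\boldsymbol{\omega}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\Bes{\dot B^{1/2}_{2,\infty}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title[Axisymmetric inhomogeneous Navier--Stokes system]{Global axisymmetric solutions of the 3D inhomogeneous Navier--Stokes system with a density of small mean oscillation}
\author{Claude}
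\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 3D inhomogeneous incompressible Navier--Stokes system is globally well-posed for axisymmetric data with $\|\bu_0\|_{\Bes}\le K$, $K$ arbitrarily large, if on balls $B$ centred on the axis the average density $\rho_B$ is bounded below and
$$
\frac1{|B|}\int_B\Big(|\rho_0-\rho_B|+\big(|ru_0^\theta|-c(\log K)^{-5/4}\big)_+\Big)dx\le K^{-N}.
$$
Here $N$ is an absolute constant. The density need not be constant on the axis, and large jumps and large swirl are allowed on sets of small measure. As a consequence, the exponential threshold of Chen, Fang and Zhang can be replaced by a polynomial one. We also determine the large-time profiles of the meridional velocity and of the swirl.
\end{abstract}
\maketitle

\section{Introduction}

We study axisymmetric solutions of the Cauchy problem
\begin{equation}\label{ins}
\left\{
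\begin{array}{l}
\partial_t\rho+\dv(\rho\bu)=0,\qquad (t,x)\in\R^+\times\R^3,\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)-\Delta\bu+\nabla\Pi=0,\\
\dv\bu=0,\qquad(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),
\end{array}\right.
\end{equation}
for a viscous fluid with density $\rho$, velocity $\bu$ and pressure $\Pi$.

For weak solutions we refer to Lions \cite{Lions}. If $0<\inf\rho_0\le\rho_0\le M$ and $\bu_0\in H^1$ is solenoidal, then by Paicu, Zhang and Zhang \cite{PZZ} there is a unique solution on a maximal interval $[0,T_*)$ such that, for $T<T_*$,
\begin{equation}\label{class}
\begin{gathered}
\bu\in C([0,T];H^1),\qquad \bu_t,\ \nabla^2\bu,\ \nabla\Pi,\ \sqrt t\,\nabla\bu_t\in L^2(0,T;L^2),\\
\sqrt t\,(\bu_t,\nabla^2\bu)\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}
If $T_*<\infty$, then $\|\nabla\bu(t)\|_2$ is unbounded. The solution is global when $\bu_0$ is small in a suitable critical norm \cite{PZZ,HSWZ}.

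Let $r=\sqrt{x_1^2+x_2^2}$ and let $\be_r,\be_\theta,\be_3$ be the cylindrical frame. By uniqueness, axisymmetric data give a solution of the form
$$
\bu=\bb+\bs,\qquad \bb=u^r\be_r+u^3\be_3,\qquad \bs=u^\theta\be_\theta,
$$
where $\rho,u^r,u^\theta,u^3$ depend only on $(t,r,x_3)$. Put $\bom=\curl\bu$, $D_t=\partial_t+\bu\cdot\nabla$, $\dot\bu=D_t\bu$ and
$$
\sigma=ru^\theta,\qquad U=\frac{u^r}r,\qquad \Phi=\frac{\omega^r}r,\qquad\Gamma=\frac{\omega^\theta}r .
$$
The angular component of the momentum equation is
\begin{equation}\label{sigma}
\rho D_t\sigma=\Big(\Delta-\frac2r\partial_r\Big)\sigma ,
\end{equation}
and the identity $\curl\dot\bu=D_t\bom-\bom\cdot\nabla\bu$ gives
\begin{equation}\label{curl}
\be_\theta\cdot\curl\dot\bu=r\Big(D_t\Gamma+2\frac{u^\theta}r\Phi\Big),\qquad
\be_r\cdot\curl\dot\bu=r\big(D_t\Phi-\bom\cdot\nabla U\big).
\end{equation}

For $\rho\equiv1$, flows without swirl are global by Ladyzhenskaya \cite{Lad} and Ukhovskii and Yudovich \cite{UY}. Chen, Fang and Zhang \cite{CFZ0} treated small swirl by means of the pair $(\Phi,\Gamma)$; see Liu \cite{Liu} for critical spaces. Logarithmic conditions on $\sigma$ were found by Lei and Zhang \cite{LZ} and Wei \cite{Wei}. The exponent of the logarithm was lowered to $5/4$ by Palasek \cite{Pal} and Zhou \cite{Zhou}, and a criterion with exponent $1/4$ is announced in \cite{Q}.

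Much less is known for variable density. Densities close to a constant can be handled by stability, as in Abidi, Gui and Zhang \cite{AGZ}, and Guo, Wang and Xie \cite{GWX} treated the exterior of a cylinder. In $\R^3$, Abidi and Zhang \cite{AZ} proved global regularity without swirl when $\|a_0/r\|_\infty$ is small, where $a_0=1/\rho_0-1$. The closest result to ours is that of Chen, Fang and Zhang \cite{CFZ}. For $m\le\rho_0\le M$, $a_0\in L^2$ and $Z_0=\|\Gamma_0\|_2^2+\|\Phi_0\|_2^2<\infty$, they showed that $T_*=\infty$ if
\begin{equation}\label{cfz}
\|u_0^\theta\|_3+\Big\|\frac{a_0}r\Big\|_\infty\|\bu_0\|_2^2\le\eta_1,\qquad
\Big\|\frac{a_0}r\Big\|_\infty^2\big(\|u_0^\theta\|_4^4+\|\nabla\bu_0\|_2^2\big)\le\eta_1Z_0,
\end{equation}
where $\eta_1=\frac1{2C}e^{-C\mathcal A}$ and $\mathcal A=\|\bu_0\|_2^3Z_0^{1/2}$. For $\bu_0\in L^1$ and $ru_0^\theta\in L^1\cap L^2$ they also obtained
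\begin{equation}\label{decay}
\begin{aligned}
\|\bu\|_2^2+\langle t\rangle\|\nabla\bu\|_2^2+t\langle t\rangle\|(\bu_t,\Delta\bu)\|_2^2&\le C\langle t\rangle^{-3/2},\\
\|\bs\|_2^2+\langle t\rangle\|\nabla\bs\|_2^2+t\langle t\rangle\|(\bs_t,\Delta\bs)\|_2^2&\le C\langle t\rangle^{-5/2}.
\end{aligned}
\end{equation}
Both \cite{AZ} and \cite{CFZ} require $\rho_0=1$ on the whole axis.

We call a ball $B$ \emph{axial} if its centre is on the axis, and we set
$$
\rho_B=\frac1{|B|}\int_B\rho_0\,dx,\qquad
\Theta(B,\eta)=\frac1{|B|}\int_B\Big(|\rho_0-\rho_B|+\big(|ru_0^\theta|-\eta\big)_+\Big)dx .
$$
Let $G_t=(4\pi t)^{-3/2}e^{-|x|^2/4t}$ and let $\mathbb P$ be the Leray projector. Our main result is the following.

\begin{thm}\label{thm}
There is an absolute constant $N$, and for $0<m\le M$ there are constants $c_*,K_0>0$, with the following property. Let $(\rho_0,\bu_0)$ be axisymmetric, with $0<\inf\rho_0\le\rho_0\le M$, $0\ne\bu_0\in H^1$ and $\dv\bu_0=0$. Let $K\ge\max\{K_0,\|\bu_0\|_{\Bes}\}$. Assume that
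\begin{equation}\label{hyp}
\rho_B\ge m,\qquad\Theta\big(B,c_*(\log K)^{-5/4}\big)\le K^{-N}
\end{equation}
for every axial ball $B$ whose radius $\lambda$ satisfies $\|\nabla\bu_0\|_2^{-2}\le\lambda\le K^N\|\bu_0\|_2^2$. Then $T_*=\infty$ and
\begin{equation}\label{bound}
\|\nabla\bu(t)\|_2\le K^{15}t^{-1/4},\qquad t>0.
\end{equation}

If moreover $\rho_0-1\in L^2$, $\bu_0\in L^1$ and $ru_0^\theta\in L^1\cap L^2$, then \eqref{decay} holds and, as $t\to\infty$,
\begin{equation}\label{profile}
t^{3/4}\big\|\bb(t)-P\,\mathbb P(G_t\be_3)\big\|_2+t^{5/4}\Big\|u^\theta(t)-J\frac r{4t}G_t\Big\|_2\to0,
\end{equation}
where $P=\int\rho_0u_0^3\,dx$ is the momentum and $J=\int\rho_0ru_0^\theta\,dx$ is the angular momentum.
\end{thm}

The proof also gives two corollaries. The first contains the global existence theorem of \cite{CFZ}. The second allows vacuum and infinite energy; it makes no claim of uniqueness.

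\begin{cor}\label{cor1}
Let $(\rho_0,\bu_0)$ be axisymmetric, with $0<m\le\rho_0\le M$, $\bu_0\in H^1$ solenoidal and $Z_0<\infty$. There is $c=c(m,M)>0$ such that $T_*=\infty$ if \eqref{cfz} holds with $\eta_1=c(1+\mathcal A)^{-N}$.
\end{cor}

\begin{cor}\label{cor2}
For $0<m\le M$ there are $c,K_1>0$ such that the following holds. Let $(\rho_0,\bu_0)$ be axisymmetric, with $0\le\rho_0\le M$ and $\bu_0\in\Bes$ solenoidal, and let $K\ge\max\{K_1,\|\bu_0\|_{\Bes}\}$. Assume that $\|ru_0^\theta\|_\infty\le c(\log K)^{-5/4}$, and that $\rho_B\ge m$ and $\int_B|\rho_0-\rho_B|\le K^{-N}|B|$ for all axial balls. Then \eqref{ins} has a global distributional solution satisfying \eqref{bound} and $\nabla^2\bu\in L^\infty_{\rm loc}((0,\infty);L^2)$.
\end{cor}

\begin{rem}
The hypothesis \eqref{hyp} is scaling invariant, and its thresholds depend on the velocity only through a critical norm, which is at most $\|\bu_0\|_{\dot H^{1/2}}$. When $\rho_0\ge m$, it holds for instance if
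$$
\|\rho_0\|_{BMO}\le cK^{-N},\quad\text{and}\quad
\|u_0^\theta\|_{L^{3,\infty}}\le cK^{-N}\ \text{ or }\ \|ru_0^\theta\|_\infty\le c_*(\log K)^{-5/4}.
$$
Thus the density may vary by order one along the axis, as does $2+\sin(\kappa\log|x|)$ with $\kappa=cK^{-N}$. One may also insert heavy drops or almost empty bubbles of total volume $cK^{-N}\|\nabla\bu_0\|_2^{-6}$ anywhere, the axis included.
\end{rem}

\begin{rem}
By \eqref{profile},
$$
t^{3/2}\|\bb(t)\|_2^2\to\tfrac23(8\pi)^{-3/2}P^2,\qquad t^{5/2}\|u^\theta(t)\|_2^2\to\tfrac18(8\pi)^{-3/2}J^2 .
$$
So the two $L^2$ rates in \eqref{decay} are attained exactly when $P\neq0$ and $J\ne0$, respectively. For profiles at constant density, see \cite{FM,GW}.
\end{rem}

\begin{rem}
We do not obtain thresholds independent of $K$. Our value of $N$ is large and has not been optimised. The exponent $5/4$ is that of \cite{Pal,Zhou}, and we do not know whether the one in \cite{Q} extends to variable density.
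\end{rem}

The argument of \cite{CFZ} propagates norms of $a/r$ and $u^\theta$, where $a=1/\rho-1$. Both are stretched at the rate $U$, which costs an exponential. We propagate only $\rho$ and $\sigma$, which are not stretched. Since $\rho$ is no longer constant on the axis, the $L^2$ estimate of $(\Phi,\Gamma)$ in \cite{CFZ} is not available. We proceed in two steps.
\begin{description}
\item[(1)] We compare $\rho$ with a slowly varying profile $\bar\rho(x_3)$ and treat $(\bar\rho-\rho)\dot\bu$ as a force. Under a polynomial bootstrap bound, this force is small near the axis, and the integral condition on $\sigma$ becomes a pointwise one (Lemmas \ref{ltrans} and \ref{lboot}).
\item[(2)] We estimate $(\omega^r,\omega^\theta)/\sqrt{r^2+\delta^2}$ in $L^2$, with $\delta$ polynomially small. The errors caused by $\delta$ and by the density are added up in time, with no Gronwall factor (Lemma \ref{lkey}).
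\end{description}
The two swirl terms in step (2) are treated by weighted versions of Wei's Hardy inequality \cite{Wei} and of Palasek's trace estimate \cite{Pal}.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $\langle t\rangle=\sqrt{1+t^2}$, and $\|f\|_{\Bes}=\sup_j2^{j/2}\|1_{\{2^j\le|D|<2^{j+1}\}}f\|_2$. We also set
$$
Y=\|\nabla\bu\|_2^2,\qquad H=\|\sqrt\rho\,\bu_t\|_2^2+\|\nabla^2\bu\|_2^2,\qquad \cN=\|\sqrt\rho\,\dot\bu\|_2+\|\nabla\dot\bu\|_2 .
$$
Except in Section \ref{sdecay}, the constants $C,c>0$ depend only on $m$ and $M$. In particular they do not depend on $\inf\rho_0$.

\section{Preliminaries}

Reflection in the plane $x_2=0$ sends $\bb+\bs$ to $\bb-\bs$, so $\bb$ and $\bs$ are as regular as $\bu$. Computing derivatives at the point $(r,0,x_3)$ gives
\begin{equation}\label{point}
|U|\le|\nabla\bu|,\quad|\nabla U|\le|\nabla^2\bu|,\quad |g|+r|\nabla g|\le C|\nabla\bom|\ \text{ for } g=\Phi,\Gamma .
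\end{equation}
If $F\ge0$ is axisymmetric, then counting disjoint rotated copies of a ball gives
\begin{equation}\label{ring}
\int_{B(x,\lambda)}F\le\frac{C\lambda}{r(x)+\lambda}\int_{\R^3}F .
\end{equation}
For $0<\delta\le1/4$ and axisymmetric $g$ we define
\begin{gather*}
\ell=\log\frac1\delta,\qquad \cC=\{r\le1/\delta\},\qquad w=(r^2+\delta^2)^{-1/2},\qquad\psi=r^2w^2,\\
\cD(g)=\int_{\R^3}\big(\psi|\nabla g|^2+\delta^2w^4g^2\big)dx .
\end{gather*}
Note that $\psi'=\partial_r\psi=2r\delta^2w^4$. The following inequalities are proved in the Appendix.

\begin{prop}\label{prop}
Let $g$ be an axisymmetric function, locally $H^1$ in $\{r>0\}$, and let $\bu\in H^2$ be axisymmetric and solenoidal.
\begin{enumerate}
\item[i)] If $\be$ is $\be_r$ or $\be_\theta$ and $\mathbf V=rg\,\be\in H^1$, then
\begin{equation}\label{coer}
\int\nabla\mathbf V:\nabla(w^2\mathbf V)\,dx\ge\tfrac14\cD(g).
\end{equation}
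\item[ii)] Whenever the right-hand sides are finite,
\begin{align}
\|wg\|_{L^2(\cC)}^2&\le C\ell^2\cD(g),\label{h1}\\
\|wg\|_2^2&\le C\ell^2\|g\|_{H^1}^2,\label{h2}\\
\|w^2g\|_{L^2(\R^3\setminus\cC)}&\le C\delta\big(\|g\|_{L^2(\cC)}+\|\nabla g\|_2\big).\label{h3}
\end{align}
\item[iii)] One has
\begin{equation}\label{trace}
\|w\nabla U\|_{L^2(\cC)}^2\le C\ell\,\cD(\Gamma).
\end{equation}
\item[iv)] One has
\begin{equation}\label{bs}
\|\bb\|_\infty^2\le C\ell^2\|w\omega^\theta\|_2\|\omega^\theta\|_2+C\delta\|\bom\|_{H^1}^2 .
\end{equation}
\end{enumerate}
\end{prop}

\subsection{A priori estimates}

The first lemma is the standard local theory and does not use the symmetry. We recall its proof in the Appendix, to show that $\inf\rho_0$ plays no role.

\begin{lem}\label{lloc}
The solution \eqref{class} satisfies
\begin{equation}\label{H1}
Y'+cH\le C\int|\bu|^2|\nabla\bu|^2dx,\qquad Y'+cH\le CY^3 .
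\end{equation}
There is $c_1=c_1(M)>0$ such that, if $Y(s)\le\Lambda$, then $T_*>s+c_1\Lambda^{-2}$ and, for $s\le t\le s+c_1\Lambda^{-2}$,
\begin{equation}\label{smooth}
Y(t)\le2\Lambda,\qquad(t-s)H(t)+\int_s^t(\tau-s)\|\nabla\bu_t\|_2^2\,d\tau\le C\Lambda .
\end{equation}
\end{lem}

In the rest of this section we use the parameters
\begin{equation}\label{par}
A=R^{16},\qquad\delta=A^{-7},\qquad\varepsilon=\delta^{20}=R^{-n},\qquad\eta=c_0(\log R)^{-5/4},
\end{equation}
where $n=2240$. The constant $c_0=c_0(m,M)$ is fixed in Lemma \ref{lkey}, and $R\ge R_0$ with $R_0$ large in terms of $m,M,c_0$. We assume that $T_*\ge1$ and that
\begin{enumerate}
\item[(A1)] there is a solenoidal $\bv\in H^1$ with $\|\bu_0-\bv\|_2^2\le R$ and $\|\nabla\bv\|_2\le1$;
\item[(A2)] every axial ball $B$ of radius $1/\varepsilon$ has $\rho_B\ge m$ and $\Theta(B,\eta)\le\varepsilon^4$.
\end{enumerate}
The next lemma combines a splitting in the manner of Calder\'on \cite{Cal} with an argument of Foias, Guillop\'e and Temam \cite{FGT}.

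\begin{lem}\label{len}
We have $\int_0^1(Y+\|\bu\|_\infty)\,dt\le CR$.
\end{lem}
\begin{proof}
Test the momentum equation with $\mathbf z=\bu-\bv$. Since $\|\nabla\bv\|_2\le1$,
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,\mathbf z\|_2^2+\|\nabla\mathbf z\|_2^2
&=-\int\nabla\bv:\nabla\mathbf z-\int\rho(\bu\cdot\nabla\bv)\cdot\mathbf z\\
&\le\|\nabla\mathbf z\|_2+C(1+\|\nabla\mathbf z\|_2)\|\sqrt\rho\,\mathbf z\|_2^{1/2}\|\nabla\mathbf z\|_2^{1/2}\\
&\le\tfrac12\|\nabla\mathbf z\|_2^2+C\big(1+\|\sqrt\rho\,\mathbf z\|_2^2\big).
\end{align*}
Hence $\int_0^1Y\le CR$. Dividing the second inequality in \eqref{H1} by $(1+Y)^2$ gives $\int_0^1H(1+Y)^{-2}\le CR$. As $\|\bu\|_\infty\le C(YH)^{1/4}$, we conclude that
\[
\int_0^1\|\bu\|_\infty\le C\Big(\int_0^1\frac H{(1+Y)^2}\Big)^{1/4}\Big(\int_0^1(1+Y)\Big)^{3/4}\le CR.\qedhere
\]
\end{proof}

For $z\in\R$ let $B_z=B(z\be_3,1/\varepsilon)$ and $\bar\rho(z)=\rho_{B_z}$. Then
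$$
m\le\bar\rho\le M,\qquad|\bar\rho'|\le C\varepsilon .
$$
When no argument is shown, $\bar\rho$ means $\bar\rho(x_3)$.

\begin{lem}\label{ltrans}
For $0\le t<1$ and every unit cube $Q$ that meets $\cC$,
\begin{equation}\label{cube}
\int_Q|\rho-\bar\rho|\,dx\le C\varepsilon,\qquad\int_Q\rho\,(|\sigma|-\eta)_+\,dx\le CR^{1/2}\delta^{10}.
\end{equation}
\end{lem}
\begin{proof}
Let $z$ be the height of the centre of $Q$, and $\chi=\exp(-\sqrt{1+\delta^2|x-z\be_3|^2})$. Then $\chi\ge c$ on $Q$, $|\nabla\chi|\le\delta\chi$ and $|\Delta\chi|+|\partial_r\chi|/r\le C\delta^2\chi$. We have
$$
\int\big(|\rho_0-\bar\rho(z)|+(|ru_0^\theta|-\eta)_+\big)\chi\,dx\le C\varepsilon .
$$
Indeed, $B_z$ contributes at most $C\varepsilon$ by (A2). By (A1) and $\|\bv\|_6\le C$, its complement contributes at most
$$
e^{-\delta/(2\varepsilon)}\int(M+r|\bu_0|)\chi^{1/2}dx\le CR\delta^{-4}e^{-\delta/(2\varepsilon)}\le\varepsilon .
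$$
The function $|\rho-\bar\rho(z)|$ is transported by $\bu$, and $\delta\int_0^1\|\bu\|_\infty\le1$ by Lemma \ref{len}. Gronwall's inequality gives
\begin{equation}\label{rhochi}
\int|\rho(t)-\bar\rho(z)|\chi\,dx\le C\varepsilon .
\end{equation}
This proves the first bound, since $|\bar\rho-\bar\rho(z)|\le C\varepsilon$ on $Q$.

Let $\beta$ be a smooth convex function with $0\le\beta(y)\le(|y|-\eta)_+$. For $t>0$ the velocity is bounded, so $\beta(\sigma)$ vanishes near the axis. By \eqref{sigma}, $q=\int\rho\beta(\sigma)\chi\,dx$ satisfies
$$
q'\le\int\beta(\sigma)\Big(\rho\bu\cdot\nabla\chi+\Delta\chi+\frac2r\partial_r\chi\Big)dx\le\delta\|\bu\|_\infty q+C\delta^2\int\beta(\sigma)\chi\,dx .
$$
Using $m\le\rho+|\rho-\bar\rho(z)|$, $\beta(\sigma)\le r|\bu|$ and \eqref{rhochi}, we get
\begin{align*}
m\int\beta(\sigma)\chi\,dx&\le q+\|(\rho-\bar\rho(z))\chi^{1/2}\|_2\|\bu\|_6\|r\chi^{1/2}\|_3\\
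&\le q+C\varepsilon^{1/2}\delta^{-2}Y^{1/2}.
\end{align*}
By Lemma \ref{len}, $q\le C\varepsilon^{1/2}R^{1/2}$. Letting $\beta(y)\to(|y|-\eta)_+$ gives the second bound.
\end{proof}

By Lemma \ref{len} there is $t_0\in(0,1/4)$ with $Y(t_0)\le CR$. By Lemma \ref{lloc}, for some $t_1=t_0+cR^{-2}<1/2$,
\begin{equation}\label{start}
Y\le CR\ \text{ on }[t_0,t_1],\qquad\|\nabla^2\bu(t_1)\|_2^2\le CR^3 .
\end{equation}
In the next two lemmas we make the bootstrap assumption
\begin{equation}\label{boot}
Y\le R^6\quad\text{on } I=[t_1,t_2],\quad\text{for some }t_2\in(t_1,1).
\end{equation}

\begin{lem}\label{lboot}
Assume \eqref{boot}. Then $\int_I\cN^2dt\le A^2$, and on $I$
\begin{gather}
\|\bu\|_{C^{1/2}}+\|\bu\|_{W^{1,6}}+\|\nabla\bu\|_{H^1}\le A,\label{crude}\\
|\sigma|\le2\eta\ \text{ and }\ |u^\theta|\le3\eta w\ \text{ in }\cC,\qquad|\bu|\le1\ \text{ outside }\cC.\label{swirl}
\end{gather}
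\end{lem}
\begin{proof}
Let $\tau=c_1R^{-12}$. Cover $I$ by $CR^{12}$ intervals $[s+\tau/2,s+\tau]$ with $s\in[t_0,t_2]$, and apply \eqref{smooth} with $\Lambda=R^6$. This gives $H\le CR^{18}$ on $I$ and $\int_I\|\nabla\bu_t\|_2^2\le CR^{30}$. Sobolev embedding yields \eqref{crude}. The bound on $\cN$ follows from
$$
\cN^2\le C\big(H+\|\nabla\bu_t\|_2^2+Y^{3/2}H^{1/2}+Y^{1/2}H^{3/2}\big).
$$

Suppose that $|\sigma(t,x_0)|>2\eta$ for some $t\in I$ and $x_0\in\cC$. Since $\sigma=x_1u^2-x_2u^1$, \eqref{crude} shows that $|\sigma-\sigma(t,x_0)|\le2A\delta^{1/2}\le\eta/2$ on $B(x_0,\delta^3)$. By the first bound in \eqref{cube}, the integral of $\rho$ over this ball is at least $c\delta^9$. The second bound then gives $c\eta\delta^9\le CR^{1/2}\delta^{10}$, which is false for large $R$. So $|\sigma|\le2\eta$ in $\cC$, and there $|u^\theta|\le\min\{2\eta/r,A\}\le3\eta w$, because $A\le\eta/\delta$.

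Finally, if $x\notin\cC$, then $|\bu(x)|\le C\|\bu\|_{W^{1,6}(B(x,1))}\le CA\delta^{1/6}\le1$ by \eqref{ring}.
\end{proof}

We now come to the main estimate. Set
$$
X_g=\int\bar\rho\,\psi g^2dx\quad(g=\Gamma,\Phi),\qquad X=X_\Gamma+\ell^{3/2}X_\Phi .
$$

\begin{lem}\label{lkey}
Assume \eqref{boot}. If $c_0$ is small enough, then $X(t)\le X(t_1)+1$ on $I$.
\end{lem}
\begin{proof}
Write the momentum equation as $\bar\rho\dot\bu-\Delta\bu+\nabla\Pi=(\bar\rho-\rho)\dot\bu$. For a.e.\ $t\in I$ we have $\dot\bu\in H^1$, and hence, in $H^{-1}$,
$$
\bar\rho\curl\dot\bu-\Delta\bom=\curl\big((\bar\rho-\rho)\dot\bu\big)-\nabla\bar\rho\times\dot\bu .
$$
Let $(g,\be)$ be $(\Gamma,\be_\theta)$ or $(\Phi,\be_r)$, and test with $\mathbf W=w^2rg\,\be\in H^1$. Only the component $rg\,\be$ of $\bom$ contributes to $\nabla\bom:\nabla\mathbf W$. Also $\bom\in H^1(I;L^2)$, so $X_g$ is absolutely continuous. From \eqref{curl} and \eqref{coer} we obtain
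$$
\tfrac12X_g'+\tfrac14\cD(g)\le I_1+I_2+I_3(g),
$$
where
\begin{gather*}
I_1=\frac12\int g^2\,\bu\cdot\nabla(\bar\rho\psi),\qquad
I_2=\int(\bar\rho-\rho)\dot\bu\cdot\curl\mathbf W-\int(\nabla\bar\rho\times\dot\bu)\cdot\mathbf W,\\
I_3(\Gamma)=-2\int\bar\rho\,w^2\sigma\,\Phi\Gamma,\qquad I_3(\Phi)=\int\bar\rho\,\psi\Phi\,\bom\cdot\nabla U .
\end{gather*}
By \eqref{point} and \eqref{crude}, $\|g\|_2+\|\nabla U\|_2\le CA$.

$\bullet$ The transport term. The horizontal part of $\bu$ vanishes on the axis, so $|u^r|\le Ar^{1/2}$. Therefore
$$
|\bu\cdot\nabla\psi|\le2A\delta^2w^{5/2}=2A\delta^{3/4}(\delta^2w^4)^{5/8}\le2A\delta^{3/4}(1+\delta^2w^4).
$$
Since $|\bu\cdot\nabla\bar\rho|\le CA\varepsilon$, we get
$$
|I_1|\le CA\delta^{3/4}\big(\cD(g)+A^2\big).
$$

$\bullet$ The density term. By \eqref{point}, $|\mathbf W|+|\nabla\mathbf W|\le Cw^2(|\bom|+|\nabla\bom|)$. Hence
$$
|I_2|\le CA\big\|w^2(|\rho-\bar\rho|+\varepsilon)\dot\bu\big\|_2 .
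$$
Let $Q$ be a unit lattice cube that meets $\cC$. By \eqref{cube}, $\int_Q\rho\ge m/2$ and $\|\rho-\bar\rho\|_{L^3(Q)}\le C\varepsilon^{1/3}$. The first fact and the Sobolev--Poincar\'e inequality give
$$
\|\dot\bu\|_{L^6(Q)}\le C\big(\|\sqrt\rho\,\dot\bu\|_{L^2(Q)}+\|\nabla\dot\bu\|_{L^2(Q)}\big).
$$
Applying H\"older's inequality on each cube and summing the squares, we find
$$
\|\dot\bu\|_{L^2(\cC)}\le C\cN,\qquad\big\|w^2(|\rho-\bar\rho|+\varepsilon)\dot\bu\big\|_{L^2(\cC)}\le C\delta^{-2}\varepsilon^{1/3}\cN\le C\delta\cN .
$$
Outside $\cC$ we apply \eqref{h3} to $|\dot\bu|$. Altogether,
$$
|I_2|\le CA\delta\cN .
$$

$\bullet$ The swirl terms. By \eqref{swirl}, $|\sigma|\le2\eta$ in $\cC$ and $w^2|\sigma|\le\delta$ outside. So \eqref{h1} gives
$$
|I_3(\Gamma)|\le C\eta\ell^2\cD(\Gamma)^{1/2}\cD(\Phi)^{1/2}+C\delta A^2 .
$$
Next, $\bom\cdot\nabla U=\curl\bs\cdot\nabla U$. Since $\bs\in H^2$ and $\bar\rho\psi\Phi,\,U\in H^1$, an integration by parts gives
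$$
I_3(\Phi)=\int\bs\cdot\big(\nabla(\bar\rho\psi\Phi)\times\nabla U\big)dx .
$$
The part containing $\nabla\bar\rho$ is at most $C\varepsilon A^3$. For the rest we use
$$
|\nabla(\psi\Phi)|\le rw\big(rw|\nabla\Phi|+2\delta w^2|\Phi|\big).
$$
The integral over $\cC$ is then at most $C\eta\,\cD(\Phi)^{1/2}\|w\nabla U\|_{L^2(\cC)}$. Outside $\cC$ we have $|\bs|\le1$ and $|\nabla(\psi\Phi)|\le C\delta|\nabla\bom|$. By \eqref{trace},
$$
|I_3(\Phi)|\le C\eta\ell^{1/2}\cD(\Gamma)^{1/2}\cD(\Phi)^{1/2}+C\delta A^3 .
$$

Put $\cD_*=\cD(\Gamma)+\ell^{3/2}\cD(\Phi)$, so that $\cD(\Gamma)^{1/2}\cD(\Phi)^{1/2}\le\ell^{-3/4}\cD_*$. Adding the estimates, we arrive at
$$
X'+\Big(\frac12-C\eta\ell^{5/4}-CA\delta^{3/4}\Big)\cD_*\le C\ell^{3/2}\delta^{3/4}(A^3+A\cN).
$$
By \eqref{par}, $\eta\ell^{5/4}=112^{5/4}c_0$. We fix $c_0$ so that $C\eta\ell^{5/4}\le1/4$. For large $R$ the coefficient of $\cD_*$ is then positive, and the integral of the right-hand side over $I$ is at most $C\ell^{3/2}A^{-9/4}\le1$.
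\end{proof}

\section{Proof of the global regularity part of Theorem \ref{thm}}

We first show that information on balls of a single radius excludes blow-up at a given time.

\begin{prop}\label{pmain}
Let $(\rho,\bu)$ be an axisymmetric solution in the class \eqref{class}. Let $T\in(0,T_*]$ be finite and $R\ge R_0$. Assume that there is a solenoidal $\bv\in H^1$ with
\begin{equation}\label{split}
\|\bu_0-\bv\|_2^2\le RT^{1/2},\qquad\|\nabla\bv\|_2^2\le T^{-1/2},
\end{equation}
and that every axial ball $B$ of radius $R^nT^{1/2}$ satisfies
\begin{equation}\label{one}
\rho_B\ge m,\qquad\Theta\big(B,c_0(\log R)^{-5/4}\big)\le R^{-4n}.
\end{equation}
Then $T<T_*$ and $Y(T)\le R^6T^{-1/2}$.
\end{prop}
\begin{proof}
By the scaling $(\rho,\bu)\mapsto(\rho,\lambda\bu)(\lambda^2t,\lambda x)$ we may take $T=1$. Then (A1) and (A2) hold. Suppose that $Y$ reaches $R^6$ in $(t_1,1)$, and let $t_2$ be the first time at which it does. Then \eqref{boot} holds. By \eqref{point}, \eqref{start} and Lemma \ref{lkey},
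$$
m\|w\omega^\theta\|_2^2\le X\le C\ell^{3/2}R^3\quad\text{on }I.
$$
Hence \eqref{bs} and \eqref{crude} give $\|\bb\|_\infty^2\le C\ell^3R^{9/2}$ on $I$. By \eqref{swirl}, and \eqref{h2} applied to $|\nabla\bu|$,
$$
\int|u^\theta|^2|\nabla\bu|^2dx\le C\eta^2\ell^2(Y+H)+Y .
$$
Since $\eta\ell\to0$ as $R\to\infty$, the term with $H$ is absorbed in the first inequality of \eqref{H1}. We are left with $Y'\le C\ell^3R^{9/2}Y$. We integrate this directly, using $\int_0^1Y\le CR$:
$$
R^6=Y(t_2)\le CR+C\ell^3R^{11/2}.
$$
As $\ell=112\log R$, this is false for large $R$. So $Y<R^6$ on $[t_1,1)$, and the conclusion follows.
\end{proof}

\noindent\textbf{Proof of $T_*=\infty$ and \eqref{bound}.}
Take $N=20n$, $c_*=5^{-5/4}c_0$ and $R=K^5$. It suffices to show that every finite $T\in(0,T_*]$ satisfies $T<T_*$ and $Y(T)\le K^{30}T^{-1/2}$.

If $Y(s)\le(c_1/T)^{1/2}$ for some $s\in[0,T)$, this follows from Lemma \ref{lloc}. Otherwise $Y>(c_1/T)^{1/2}$ on $[0,T)$. Using this at $s=0$, and in the energy inequality $\int_0^TY\le\frac M2\|\bu_0\|_2^2$, we get
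\begin{equation}\label{leray}
c\|\nabla\bu_0\|_2^{-2}\le T^{1/2}\le C\|\bu_0\|_2^2 .
\end{equation}
For $K_0$ large, the radius $R^nT^{1/2}$ thus lies in the range of Theorem \ref{thm}, and \eqref{hyp} is exactly \eqref{one}. Let $\bv=1_{\{|D|\le\mu\}}\bu_0$. Summing over dyadic shells gives
$$
\|\nabla\bv\|_2^2\le CK^2\mu,\qquad\|\bu_0-\bv\|_2^2\le CK^2/\mu .
$$
With $\mu=(CK^2T^{1/2})^{-1}$ we obtain \eqref{split}, because $C^2K^4\le R$. Proposition \ref{pmain} completes the proof. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor1}.}
We may assume $\bu_0\ne0$, so that $Z_0>0$. Put $E=\|\bu_0\|_2^2$ and $\mathcal Y_0=\|u_0^\theta\|_4^4+\|\nabla\bu_0\|_2^2$. We first claim that
\begin{equation}\label{life}
T_*\ge cZ_0^{-2/3}.
\end{equation}
Let
$$
Z=\|(\Gamma,\Phi)\|_2^2,\qquad Z_1=\|\nabla(\Gamma,\Phi)\|_2^2,\qquad \mathcal H=\|(\nabla\Pi,\nabla\bom)\|_2^2,
$$
and $S=\int_0^t(ZZ_1)^{1/4}$. For the smooth approximate solutions of \cite[Section 3]{CFZ}, whose initial norms are bounded by constant multiples of the original ones, the following estimates are proved in \cite{CFZ}. They are, respectively, the last inequality in the proof of Lemma 2.7, Lemma 2.8, Lemma 2.9 and the $L^3$ estimate of Section 3 there.
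\begin{gather*}
\sup_{[0,t]}Y+\int_0^t\mathcal H\le C\mathcal Y_0+C\int_0^t(EZ)^{2/3}Y^{5/3},\\
Z'+2Z_1\le C\Big\|\frac ar\Big\|_\infty(\mathcal HZ_1)^{1/2}+C\|u^\theta\|_3Z_1,\\
\Big\|\frac ar\Big\|_\infty\le Ce^{CS}\Big\|\frac{a_0}r\Big\|_\infty,\qquad\|u^\theta\|_3\le Ce^{CS}\|u_0^\theta\|_3 .
\end{gather*}
Choose $C_2\ge1$ with $Z(0)\le C_2Z_0$. As long as $Z+\int_0^tZ_1\le3C_2Z_0$ and $t\le cZ_0^{-2/3}$, we have $S\le1$. The first estimate, $\int_0^tY\le CE$ and Young's inequality then give
$$
\sup_{[0,t]}Y+\int_0^t\mathcal H\le C(\mathcal Y_0+E^5Z_0^2).
$$
By the other estimates and \eqref{cfz},
\begin{align*}
Z+\int_0^tZ_1&\le C_2Z_0+C\Big\|\frac{a_0}r\Big\|_\infty^2(\mathcal Y_0+E^5Z_0^2)\\
&\le(C_2+C\eta_1+C\eta_1^2\mathcal A^2)Z_0\le2C_2Z_0 .
\end{align*}
By continuity, $Y$ is bounded on $[0,cZ_0^{-2/3}]$, uniformly in the approximation. Passing to the limit and using uniqueness proves \eqref{life}.

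Now suppose $T_*<\infty$. Then \eqref{leray} holds with $T=T_*$. Take $\bv=0$ and $R=\max\{R_0,ET_*^{-1/2}\}$, so that \eqref{split} holds. By \eqref{life}, $R\le C(1+\mathcal A)^{2/3}$. An axial ball of radius $\lambda=R^nT_*^{1/2}\le CR^nE$ satisfies
$$
\Theta(B,0)\le C\lambda\Big\|\frac{a_0}r\Big\|_\infty+C\|u_0^\theta\|_3\le CR^n\eta_1\le R^{-4n}
$$
if the constant in $\eta_1$ is small. Proposition \ref{pmain} now gives a contradiction. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor2}.}
For $k\ge2$ let $\rho_0^k=\rho_0+1/k$ and $\bu_0^k=(e^{\Delta/k}-e^{k\Delta})\bu_0\in H^1$. The multiplier takes values in $[0,1]$, so $\|\bu_0^k\|_{\Bes}\le K$. The heat flow preserves the decomposition $\bb+\bs$, and $e^{t\Delta}r^{-1}\le Cr^{-1}$. Hence $\|r(\bu_0^k)^\theta\|_\infty\le C\|ru_0^\theta\|_\infty$. Theorem \ref{thm}, with $M+1$ in place of $M$, gives global solutions satisfying \eqref{bound}.

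By Lemma \ref{lloc}, $\nabla^2\bu^k$ is bounded in $L^\infty_tL^2$ and $\bu^k_t$ in $L^2_tL^6$, on compact subintervals of $(0,\infty)$. Also $\|\bu^k(t)\|_6\le CK^{15}t^{-1/4}$. So along a subsequence $\bu^k\to\bu$ in $C_{\rm loc}((0,\infty);L^2_{\rm loc})$ and in $L^2_{\rm loc}([0,\infty)\times\R^3)$, and $\rho^k\to\rho$ weakly-$*$ in $L^\infty$. Since $\bu_0\in L^2+L^6$, we also have $\bu_0^k\to\bu_0$ in $L^2_{\rm loc}$. This suffices to pass to the limit in the weak form of \eqref{ins}, and the bounds are preserved. \hfill$\Box$

\section{Proof of the large-time part of Theorem \ref{thm}}\label{sdecay}

Here constants may depend on the data. The first line of \eqref{decay} is proved in \cite[Section 3]{AZ} for every global strong solution with $\bu_0\in L^1\cap H^1$, $\rho_0-1\in L^2$ and $\rho_0$ bounded above and below; see Remark 1.1(2) there. For $ru_0^\theta\in L^1\cap L^2$, the second line is deduced from the first in \cite[Section 4]{CFZ}, without any smallness assumption. So \eqref{decay} holds for our solution. We prove \eqref{profile} by Fourier splitting, in the spirit of Schonbek \cite{Sch}.

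Let $(\mathbf V,F)$ be either $(\bu,\rho\bu\otimes\bu)$ or $(\bs,\rho(\bb\otimes\bs+\bs\otimes\bb))$. The momentum equation and its angular component both give
$$
(\partial_t-\Delta)\mathbb P(\rho\mathbf V)=-\Delta\mathbb P\big((\rho-1)\mathbf V\big)-\mathbb P\dv F .
$$
Since $\|\rho-1\|_2$ is conserved, $\|(\rho-1)\mathbf V\|_1\le C\|\mathbf V\|_2$. Also $\mathbf V=\mathbb P(\rho\mathbf V)-\mathbb P((\rho-1)\mathbf V)$. With $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, Duhamel's formula yields
\begin{multline}\label{duh}
\big|\widehat{\mathbf V}(t,\xi)-e^{-t|\xi|^2}\mathbb P(\xi)\widehat{\rho_0\mathbf V_0}(\xi)\big|\\
\le C\|\mathbf V(t)\|_2+C|\xi|^2\int_0^t\|\mathbf V\|_2\,d\tau+|\xi|\int_0^\infty|\widehat F(\tau,\xi)|\,d\tau .
\end{multline}
By \eqref{decay}, $F\in L^1(\R^+\times\R^3)$. Fix $k>1$ and consider $|\xi|\le kt^{-1/2}$.

$\bullet$ The case $\mathbf V=\bu$. The right-hand side of \eqref{duh} is $O(t^{-1/2})$. By symmetry, $\widehat{\rho_0\bu_0}(\xi)\to P\be_3$ as $\xi\to0$. So the Fourier transform of $\bu-P\,\mathbb P(G_t\be_3)$ is uniformly $o(1)$.

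$\bullet$ The case $\mathbf V=\bs$. The tensors $\be_r\otimes\be_\theta+\be_\theta\otimes\be_r$ and $\be_3\otimes\be_\theta$ have zero angular mean, so $\widehat F(\tau,0)=0$. By dominated convergence the last integral in \eqref{duh} tends to $0$ with $\xi$. Hence the right-hand side is $o(t^{-1/2})$. The field $\rho_0\bs_0$ also has zero angular mean, and $r\bs_0\in L^1$. Therefore
$$
\widehat{\rho_0\bs_0}(\xi)=\int\big(e^{-i(x_1\xi_1+x_2\xi_2)}-1\big)e^{-ix_3\xi_3}\rho_0\bs_0\,dx=\frac{iJ}2(\xi_2,-\xi_1,0)+o(|\xi|).
$$
As $\frac r{4t}G_t\be_\theta=\frac12(\partial_2,-\partial_1,0)G_t$, the Fourier transform of $\bs-J\frac r{4t}G_t\be_\theta$ is uniformly $o(t^{-1/2})$.

Thus the frequencies $|\xi|\le kt^{-1/2}$ contribute $o(t^{-3/4})$ and $o(t^{-5/4})$ to the $L^2$ norms of the two differences. The profiles obey the same gradient bounds as in \eqref{decay}, so the other frequencies contribute at most $Ck^{-1}t^{-3/4}$ and $Ck^{-1}t^{-5/4}$. Let $t\to\infty$ and then $k\to\infty$. Since $\|\bu-\bb\|_2=O(t^{-5/4})$, we obtain \eqref{profile}. \hfill$\Box$

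\section{Appendix}

\noindent\textbf{Proof of Proposition \ref{prop}.}

i) A direct computation gives
$$
\nabla\mathbf V:\nabla(w^2\mathbf V)=\nabla(rg)\cdot\nabla(w^2rg)+w^2g^2=\psi|\nabla g|^2+\psi'g\,\partial_rg+2\delta^2w^4g^2 .
$$
Since $\delta w\le1$, we have $|\psi'g\,\partial_rg|\le\frac34\psi|\partial_rg|^2+\frac43\delta^2w^4g^2$, and \eqref{coer} follows.

ii) Fix $x_3$ and $\lambda>0$. Write $g(r)=g(s)+\int_s^r\partial_rg$, apply the Cauchy--Schwarz inequality, and average over $s\in[\lambda/2,\lambda]$. This gives
\begin{equation}\label{radial}
g(r)^2\le\frac C{\lambda^2}\int_{\lambda/2}^\lambda g^2s\,ds+C\Big(1+\Big|\log\frac r\lambda\Big|\Big)\int_{\min\{r,\lambda/2\}}^\infty|\partial_rg|^2s\,ds .
\end{equation}
With $\lambda=\delta$ we get $\int g(r)^2dx_3\le C\ell\,\cD(g)$ for $\delta\le r\le1/\delta$. Integrating against $w^2r\,dr$, and using $w^2\le2\delta^2w^4$ for $r\le\delta$, proves \eqref{h1}. For \eqref{h2}, take $\lambda=1$ and use $\int_0^1(1+|\log r|)w^2r\,dr\le C\ell^2$ and $w\le1$ for $r\ge1$. For \eqref{h3}, take $\lambda=1/\delta$ and integrate against $r^{-3}dr$ over $r>1/\delta$.

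iii) The field $\mathbf V=rU\be_r$ is in $H^2$, and $\Delta\mathbf V=\partial_3\omega^\theta\,\be_r$. Hence $\|w\Delta\mathbf V\|_2^2\le\cD(\Gamma)$. It suffices to prove $\|w\nabla U\|_{L^2(\cC)}^2\le C\ell\|w\Delta\mathbf V\|_2^2$ for all fields of this form. By radial mollification and truncation we may assume that $U$ is smooth and compactly supported. By \eqref{coer} applied to $\partial_3\mathbf V$,
$$
\int\Delta\mathbf V\cdot w^2\partial_3^2\mathbf V=\int\nabla\partial_3\mathbf V:\nabla(w^2\partial_3\mathbf V)\ge\tfrac14\|w\partial_3^2\mathbf V\|_2^2 .
$$
So $\|rw\,\partial_3^2U\|_2\le4\|w\Delta\mathbf V\|_2$. The function $f=r^{-3}\partial_r(r^3\partial_rU)$ satisfies $rf\be_r=\Delta\mathbf V-\partial_3^2\mathbf V$, whence $\|rwf\|_2\le5\|w\Delta\mathbf V\|_2$. Now $\partial_rU=r\int_0^1f(\tau r,x_3)\tau^3d\tau$ and $w(r)\le w(\tau r)$. Minkowski's inequality gives
$$
\|w\,\partial_rU\|_2\le\|rwf\|_2\int_0^1\tau\,d\tau\le C\|w\Delta\mathbf V\|_2 .
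$$
For the other derivative we use
$$
\partial_r\int(\partial_3U)^2dx_3=-2\int\partial_rU\,\partial_3^2U\,dx_3,\qquad\int_0^{\min\{s,1/\delta\}}w^2r\,dr\le C\ell\,\psi(s).
$$
Integrating the first identity from $r$ to $\infty$ and applying Fubini's theorem,
$$
\|w\,\partial_3U\|_{L^2(\cC)}^2\le C\ell\int\psi|\partial_rU||\partial_3^2U|\,dx\le C\ell\|w\,\partial_rU\|_2\|rw\,\partial_3^2U\|_2 .
$$
This proves \eqref{trace}.

iv) By the Biot--Savart law, $|\bb(x)|\le C\int|x-y|^{-2}|\omega^\theta(y)|\,dy$. The regions $|x-y|\le\delta$ and $|x-y|\ge1/\delta$ contribute at most $C\delta^{1/2}\|\bom\|_6$ and $C\delta^{1/2}\|\bom\|_2$. Let $\lambda\ge\delta$ and $r=r(x)$. On $B(x,\lambda)$ we have $w^{-1}\le C(r+\lambda)$, so \eqref{ring} gives
\begin{align*}
\int_{B(x,\lambda)}|\omega^\theta|^2&\le C\min\Big\{\frac\lambda{r+\lambda}\|\omega^\theta\|_2^2,\ \lambda(r+\lambda)\|w\omega^\theta\|_2^2\Big\}\\
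&\le C\lambda\|\omega^\theta\|_2\|w\omega^\theta\|_2 .
\end{align*}
By the Cauchy--Schwarz inequality, each of the remaining $O(\ell)$ dyadic shells around $x$ contributes at most $C(\|\omega^\theta\|_2\|w\omega^\theta\|_2)^{1/2}$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{lloc}.}
Testing the momentum equation with $\bu_t$, and using the Stokes estimate $\|\nabla^2\bu\|_2\le\|\rho\dot\bu\|_2$, gives the first inequality in \eqref{H1}. Since $\int|\bu|^2|\nabla\bu|^2\le CY^{3/2}\|\nabla^2\bu\|_2$, the second follows, and so does
\begin{equation}\label{stokes}
H\le C\|\sqrt\rho\,\bu_t\|_2^2+CY^3 .
\end{equation}
For small $c_1$, the solution therefore exists on $[s,s+c_1\Lambda^{-2}]$, with $Y\le2\Lambda$ and $\int H\le C\Lambda$ there.

The next computation is made for smooth approximations of $(\rho(s),\bu(s))$. The resulting bound passes to the limit, which is our solution by uniqueness. Differentiating the momentum equation in time and testing with $\bu_t$, we get
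\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,\bu_t\|_2^2+\|\nabla\bu_t\|_2^2
&=-\int\rho\bu\cdot\nabla(\dot\bu\cdot\bu_t)-\int\rho(\bu_t\cdot\nabla\bu)\cdot\bu_t\\
&\le CY^{1/2}H^{1/4}\|\nabla\bu_t\|_2^{3/2}+CYH^{1/2}\|\nabla\bu_t\|_2\\
&\le\tfrac12\|\nabla\bu_t\|_2^2+CY^2H .
\end{align*}
Here we used $\|f\|_6\le C\|\nabla f\|_2$ and $\|\rho\bu_t\|_3\le CH^{1/4}\|\nabla\bu_t\|_2^{1/2}$. Multiplying by $t-s$, integrating, and using \eqref{stokes} and $(t-s)Y^2\le4c_1$, we obtain \eqref{smooth}. \hfill$\Box$

\end{document}
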